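\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\aco}{\operatorname{aco}}
\newcommand{\conv}{\operatorname{conv}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Inscribed balls in Banach spaces]{Coverings by convex bodies and inscribed balls in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(A)$ be the inradius of a convex body $A$. Kadets proved that $\sum r(A_n)\ge1$ whenever convex bodies $A_n$ cover the unit ball of a Hilbert space, and left open the case of Banach spaces. We show that the inequality fails there: the unit ball of $\ell_1$ is covered by two convex bodies of inradius $1/3$. For two bodies, its validity in all equivalent norms characterizes reflexivity. We also prove that it always holds up to a logarithmic factor: for coverings of the unit ball of any Banach space by convex bodies $A_n$ contained in it, $\sum r(A_n)\log^5(e/r(A_n))\ge c$, where $c>0$ is an absolute constant.
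\end{abstract}

\maketitle

\section{Introduction}

A plank of half-width $w$ in a Banach space $X$ is a set
$$
\{x\in X: |f(x)-b|\le w\},\qquad f\in X^*,\ \|f\|=1 .
$$
If planks cover the unit ball, their half-widths add up to at least $1$. This is due to Bang \cite{bang} for Hilbert spaces and to Ball \cite{ball} in general. The half-width of a plank is its inradius, and Kadets \cite{kadets} showed that in a Hilbert space
\begin{equation}\label{kad}
\sum_n r(A_n)\ge 1
\end{equation}
for every covering of the unit ball by convex bodies $A_n$. The planar case goes back to Ohmann \cite{ohmann}.

Kadets left open whether \eqref{kad} holds in every Banach space; see also \cite[Problem 7.2]{bezdek} and \cite{balitskiy}. In finite dimensions, Akopyan and Karasev \cite{ak} proved it for partitions in the plane and for inductive partitions and coverings. Ambrus \cite{ambrus} proved it under a symmetry condition on the contact points. For arbitrary coverings, the best general estimate we know is $\sum r(A_n)\ge(\dim X)^{-1/2}$, which follows from \eqref{kad} and John's theorem.

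We answer Kadets' question in the negative, already for two bodies in $\ell_1$. For two bodies we find the best constant: it is $1$ in reflexive spaces and $2/3$ in the class of all Banach spaces (Theorem \ref{two}). Our main result, Theorem \ref{main}, shows that \eqref{kad} cannot fail by much. It gives a bound which depends neither on the space nor on its dimension. In particular, for a covering by $N\ge2$ bodies,
\begin{equation}\label{finite}
\sum_{n=1}^N r(A_n)\ge\frac{c'}{\log^5N}
\end{equation}
with an absolute constant $c'>0$. We do not know whether the logarithm can be removed, nor whether \eqref{kad} holds for three or more bodies in reflexive, or even finite-dimensional, spaces.

The proof of Theorem \ref{main} is probabilistic and does not use the theorems of Bang, Ball or Kadets. It borrows the polyhedral approximation from \cite{kadets}, the correction of violated constraints by random moves from Moser and Tardos \cite{mt}, and the double sampling argument from Vapnik and Chervonenkis \cite{vc}. Products of distances to hyperplanes, whose logarithms we use, were applied to plank problems by Ortega-Moreno \cite{om}. Balls of finite codimension in convex coverings were studied by Raja \cite{raja}.

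\section{The main result}

All spaces are real; a complex space can be regarded as a real one. We write $B$ for the unit ball of $X$ and $B_Y$ for that of a subspace $Y$. A convex body is a closed convex set with non-empty interior. For a closed convex set $A$, let $r(A)$ be the supremum of the radii of the balls contained in $A$, or $0$ if there are none. Sequences may be finite.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. If the unit ball of a Banach space is covered by a sequence of closed convex sets $A_n$, and $r_n\in(0,1]$ satisfy $r(A_n)\le r_n$, then
$$
\sum_n r_n\log^5\frac{e}{r_n}\ge c .
$$
\end{thm}

By homogeneity, the theorem applies to coverings of any convex body. It implies that $\sum r(A_n)^p\ge c_p>0$ for every $p\in(0,1)$. To obtain \eqref{finite}, we may assume $r(A_n)\le1$ and take $r_n=\max(r(A_n),\delta N^{-2})$ with a small absolute constant $\delta>0$.

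The proof rests on five lemmas. The first two replace the ball by a compact set and the sets $A_n$ by polyhedra. The third escapes from planks by a random walk. The last two show that a polyhedron which is not contained in a thin plank can be escaped in advance, wherever the walk goes.

\begin{lemma}\label{compact}
Let $A_n$ be closed convex sets, $r(A_n)\le r_n$, $r_n>0$, and let $1\le\omega_n\to\infty$. There is a compact convex symmetric set $K\subset B$ such that $x+5\omega_nr_nK\not\subset A_n$ for all $n$ and all $x\in K$.
\end{lemma}

\begin{proof}
Say that $n$ is of the first kind if there is a finite set $U_n\subset B$ with $x+4r_nU_n\not\subset A_n$ for all $x\in X$. Otherwise $n$ is of the second kind, and we claim that
\begin{equation}\label{second}
x+4r_nB_Y\not\subset A_n
\end{equation}
for every $x\in X$ and every closed subspace $Y$ of finite codimension. Choose a finite $U\subset B$ such that the image of $\conv U$ in $X/Y$ contains $\frac9{10}B_{X/Y}$. Then $\frac9{10}B\subset\conv U+2B_Y$. There is $x'$ with $x'+4r_nU\subset A_n$. If \eqref{second} failed, $A_n$ would contain $\frac13x'+\frac23x+\frac43r_n(\conv U+2B_Y)$, and hence a ball of radius $\frac65r_n$. This proves the claim.

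If $W$ is a finite set or a sequence tending to $0$, the set
$$
\aco W=\Bigl\{\sum_{w\in W}t_ww:\ \sum|t_w|\le1\Bigr\}
$$
is compact. Let $W_0$ be the union of the sets $U_n/\omega_n$ over all $n$ of the first kind, and let $Y_0=X$. We construct finite sets $W_m$ and closed subspaces $Y_m$ of finite codimension in steps $m=1,2,\dots$. Each step serves one index of the second kind. Each such index $n$ is served by finitely many steps, but by at least $1/r_n$ of them.

Suppose that step $m$ serves $n$, and put $K_{m-1}=\aco(W_0\cup\dots\cup W_{m-1})$. By \eqref{second}, for every $x'\in K_{m-1}$ there are $u\in B_{Y_{m-1}}$ and $f\in X^*$ with $f(x'+4r_nu)>\sup_{A_n}f$. By compactness, finitely many pairs $(u,f)$ suffice for all $x'$. Let $W_m$ consist of the corresponding vectors $u/\omega_n$, and let $Y_m$ be the intersection of $Y_{m-1}$ with the kernels of the corresponding $f$. Then for every $x'\in K_{m-1}$ there is $w\in W_m$ such that
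\begin{equation}\label{step}
(x'+4\omega_nr_nw+Y_m)\cap A_n=\emptyset .
\end{equation}

Put $K=\aco\bigcup_mW_m$. This set is compact because $\omega_n\to\infty$. The conclusion is clear for $n$ of the first kind, so let $n$ be of the second kind. Write $x\in K$ as $\sum_{m\ge0}x_m$, where $x_m\in t_m\aco W_m$, $t_m\ge0$ and $\sum t_m\le1$. Some step $m$ serving $n$ has $t_m\le r_n$. Apply \eqref{step} to $x'=\sum_{j<m}x_j$. Since $\sum_{j>m}x_j\in Y_m$, the point $x+4\omega_nr_nw-x_m$ is not in $A_n$. It belongs to $x+5\omega_nr_nK$.
\end{proof}

\begin{lemma}\label{facets}
Let $K$ be a weakly compact convex symmetric set, let $A$ be a closed convex set meeting $K$, and let $\rho>0$. Suppose that $x+\rho K\not\subset A$ for all $x\in K$. Then there is a random affine function $d=b-f$, with $b\in\R$ and $f\in X^*$ taking finitely many values, such that
\begin{equation}\label{fac}
\max_Kf=1,\qquad d\ge0\ \text{ on }A,\qquad \E\,d(x)\le\rho\ \text{ for all }x\in K.
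\end{equation}
\end{lemma}

\begin{proof}
Given $x\in K$, separate a point of $x+\rho K$ strictly from $A$ by a functional $f$. Since $A$ meets $K$, this functional does not vanish on $K$, so we may assume $\max_Kf=1$. With $b=\sup_Af$, the function $d=b-f$ is non-negative on $A$, and $d(x)<\rho$. By weak compactness, finitely many such functions satisfy $\min_{j\le m}d_j<\rho$ on $K$. Thus the image of $K$ under $(d_1,\dots,d_m)$ misses $[\rho,\infty)^m$. Separating these two convex sets gives a convex combination of the $d_j$ which is at most $\rho$ on $K$. Its coefficients are the required probabilities.
\end{proof}

The letter $\zeta$, with or without indices, denotes a standard Cauchy variable, with density $1/(\pi(1+t^2))$. The function $\theta(t)=\min(t,\sqrt t)$ is increasing and subadditive on $[0,\infty)$, and $\log(1+t)\le\theta(t)$. Splitting the integral at $1/\sigma$ gives
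\begin{equation}\label{theta}
\E\,\theta(\sigma|\zeta|)\le\frac\sigma\pi\log(1+\sigma^{-2})+\frac{4\sigma}\pi\le2\sigma\log\frac e\sigma,\qquad0<\sigma\le1.
\end{equation}
By the Poisson formula, $\E\log|a+b\zeta|=\log\sqrt{a^2+b^2}$ for real $a,b$. Hence
\begin{equation}\label{sub}
\E\log^+|a+b\zeta|\ge\log^+\max(|a|,|b|).
\end{equation}

For the next three lemmas, fix a compact convex symmetric set $K$ and a sequence, possibly empty, of planks $\{|p_k|\le w_k\}$. Here $0<w_k\le1/8$, and $p_k$ is a continuous affine function whose linear part $\varphi_k$ satisfies $\max_K\varphi_k=\varphi_k(v_k)=1$ for some $v_k\in K$. Put
$$
\lambda_k=\log(e/w_k),\qquad T_k=\lceil\lambda_k^2\rceil,\qquad\mu_k=16T_kw_k\lambda_k,
$$
and assume that
\begin{equation}\label{small}
\sum_k\mu_k\lambda_k\le1/32 .
\end{equation}
Take independent Cauchy variables $\zeta_k$ and $\zeta_{k,t}$, $1\le t\le T_k$, and define
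$$
a_k=8w_k\sum_{t=1}^{T_k}|\zeta_{k,t}|,\qquad y=32\sum_k\mu_k\zeta_kv_k,
$$
$$
R=\Bigl\{y+\sum_kt_kv_k:\ |t_k|\le\min(a_k,1)\Bigr\}.
$$
By \eqref{theta},
\begin{equation}\label{moments}
\E\,\theta(a_k)\le\mu_k,\qquad\E\,\theta(32\mu_k|\zeta_k|)\le64\mu_k\lambda_k .
\end{equation}
So almost surely $\sum a_k$ and $\sum\mu_k|\zeta_k|$ converge, and $R$ is a compact convex set.

\begin{lemma}\label{walk}
For every $x_0\in X$, with probability at least $1-\sum w_k$, there is a point $x=x_0+\sum t_kv_k$ with $|t_k|\le a_k$ and $|p_k(x)|>w_k$ for all $k$.
\end{lemma}

\begin{proof}
Call $k$ \emph{bad} at $x$ if $|p_k(x)|<2w_k$. Start a walk at $x_0$. At each step take the least bad index $k$. If this is the $t$-th time that $k$ is taken and $t\le T_k$, jump by $8w_k\zeta_{k,t}v_k$. If $t>T_k$, the walk stops, and we say that it \emph{fails at $k$}. It also stops if there is no bad index. After stopping, it stays where it is.

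Suppose that the walk never fails. It converges, because $\sum a_k<\infty$. Each index is taken finitely many times, and we always take the least bad one. Hence each index is bad at only finitely many steps, and the limit satisfies $|p_k(x)|\ge2w_k$ for all $k$. It remains to bound the probability of failure.

Condition on the history up to a moment when a jump with index $k$ is about to be made. The unused variables are still independent Cauchy variables. Let $\Sigma$ be the sum of all the unused numbers $8w_j|\zeta_{j,t}|$. By \eqref{theta} and \eqref{small}, $\E\,\theta(\Sigma)\le\sum\mu_j\le1/4$. Follow the quantity
$$
\psi=\log^+\frac{|p_k(x)|}{2w_k}
$$
along the walk, and freeze it the first time after this jump that $k$ is bad. Given the past, each step adds a multiple of a Cauchy variable to $p_k(x)$. So $\psi$ is a submartingale by \eqref{sub}. The first jump adds $8w_k\zeta_{k,t}$, so $\E\psi\ge\log4$ after it. Since $|\varphi_k(v_j)|\le1$, at all times
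$$
\psi\le\log\Bigl(1+\frac\Sigma{2w_k}\Bigr)\le\log\Bigl(1+\frac1{2w_k}\Bigr)+\log(1+\Sigma)\le\lambda_k+\theta(\Sigma).
$$
The limit of $\psi$ is $0$ if $k$ is ever bad again. If $q$ is the conditional probability that it never is, dominated convergence gives $\log4\le q\lambda_k+1/4$. Thus $q\ge1/\lambda_k$.

Failure at $k$ requires $k$ to be bad again after each of its $T_k$ jumps. Its probability is therefore at most $(1-1/\lambda_k)^{T_k}\le e^{-\lambda_k}\le w_k$.
\end{proof}

\begin{lemma}\label{patterns}
For any continuous affine functions $g_1,\dots,g_M$ on $X$, the expected number of different sets $\{j:g_j(x)>0\}$, $x\in R$, is at most $(1+1/32)^M$.
\end{lemma}

\begin{proof}
A family of sets shatters $S$ if every subset of $S$ is the intersection of $S$ with a member of the family. By Pajor's lemma \cite{pajor}, a family of subsets of a finite set shatters at least as many sets as it has members, the empty set being counted. So it suffices to show that a given $S\subset\{1,\dots,M\}$ with $q\ge1$ elements is shattered with probability at most $32^{-q}$.

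Let $G=(g_j)_{j\in S}:X\to\R^q$, and let $F$ be its linear part. Suppose that $S$ is shattered. For $\xi\in\R^q$, choose $x\in R$ such that, for $j\in S$, we have $g_j(x)>0$ exactly when $\xi_j<0$. Then $\langle\xi,G(x)\rangle\le0$, and the inequality is strict if some $\xi_j$ is negative. It follows that the compact convex set $G(R)$ contains $0$ and lies in no hyperplane. In particular, the vectors $Fv_k$ span $\R^q$. We may therefore assume that the symmetric convex set
$$
Z=\sum_k\mu_k[-Fv_k,Fv_k]
$$
has non-empty interior, and it is enough to bound $\PP(0\in G(R))$.

The event $0\in G(R)$ means that $Fy$ lies in a fixed translate of the set $Z'=\sum\min(a_k,1)[-Fv_k,Fv_k]$, which is independent of $y$. The volume of a sum of segments is
$$
\Bigl|\sum_kc_k[-Fv_k,Fv_k]\Bigr|=2^q\sum_{|I|=q}|\det(Fv_k)_{k\in I}|\prod_{k\in I}c_k .
$$
The $a_k$ are independent and $\E\min(a_k,1)\le\mu_k$ by \eqref{moments}. Hence $\E|Z'|\le|Z|$.

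The characteristic function of $Fy$ is $\exp(-32h_Z)$, where $h_Z$ is the support function of $Z$. So the density of $Fy$ is at most
$$
(2\pi)^{-q}\int_{\R^q}e^{-32h_Z(\xi)}\,d\xi=\frac{q!\,|Z^\circ|}{(2\pi)^q\,32^q},
$$
where $Z^\circ$ is the polar body. The Blaschke--Santal\'o inequality \cite{schneider} gives
$$
|Z|\,|Z^\circ|\le\frac{\pi^q}{\Gamma(q/2+1)^2}\le\frac{(2\pi)^q}{q!}.
$$
Multiplying the bound for the density by $\E|Z'|$, we get $\PP(0\in G(R))\le32^{-q}$.
\end{proof}

\begin{lemma}\label{kick}
Let $A$ and $d=b-f$ satisfy \eqref{fac} with $0<\rho<1$, and put $\nu=\lceil16\log(e/\rho)\rceil$. Suppose that
\begin{equation}\label{spiky}
\E|f(v)|\le\frac1{32\nu}\qquad\text{for all }v\in K.
\end{equation}
Then there is a random vector $z\in32\nu\rho K$, independent of $R$, such that for every fixed $x_0\in X$
$$
\PP\bigl((x_0+z+R)\cap A\cap K\ne\emptyset\bigr)\le\rho .
$$
\end{lemma}

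\begin{proof}
For each value of $f$ fix $u\in K$ with $f(u)=1$. Take independent copies $(d_j,f_j,u_j)$, $1\le j\le\nu$, of $(d,f,u)$, independent of $R$. Put $H=32\rho$ and $z_0=H\sum u_j$.

Call $j$ good if $\sum_{l\ne j}|f_j(u_l)|<1/2$. By \eqref{spiky} and Markov's inequality, each $j$ is good with probability at least $15/16$. So the event $\mathcal G$ that at least $3\nu/4$ indices are good has probability at least $3/4$. Let $z$ have the law of $z_0$ conditioned on $\mathcal G$. It suffices to show that $\PP(\mathcal H)\le3\rho/4$, where $\mathcal H$ is the event that $\mathcal G$ holds and $x+z_0\in A\cap K$ for some $x\in x_0+R$.

On $\mathcal H$, fix such an $x$. For every good $j$,
$$
d_j(x)=d_j(x+z_0)+f_j(z_0)>H/2 .
$$
On the other hand, let $d'=b'-f'$ be a new independent copy of $d$. Taking the expectation only over $d'$, we get from \eqref{fac} and \eqref{spiky}
$$
\E|d'(x)|\le\E\,d'(x+z_0)+\E|f'(z_0)|\le\rho+H/32=H/16 .
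$$
Thus $d'(x)>H/2$ with probability at most $1/8$. Take $\nu$ such copies $d'_j$. With probability at least $1/2$, at most $\nu/4$ of them exceed $H/2$ at $x$. Consequently
$$
\PP(\mathcal H)\le2\,\PP\Bigl(\exists x\in x_0+R:\ \sum_{j=1}^\nu\bigl(\mathbf 1_{d_j(x)>H/2}-\mathbf 1_{d'_j(x)>H/2}\bigr)\ge\frac\nu2\Bigr).
$$

Interchanging $d_j$ and $d'_j$ does not change the joint distribution. We may therefore multiply the summands by independent random signs. For fixed values of the $2\nu$ indicators, Hoeffding's inequality shows that the signed sum reaches $\nu/2$ with probability at most $e^{-\nu/8}$. Condition on the $d_j$ and $d'_j$. By Lemma \ref{patterns}, the expected number of different vectors of indicators on $x_0+R$ is at most $(1+1/32)^{2\nu}\le e^{\nu/16}$. Hence
$$
\PP(\mathcal H)\le2e^{-\nu/16}\le2\rho/e<3\rho/4 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
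Suppose that $\sum r_n\log^5(e/r_n)<c$, where $c$ is small. We shall find a point of $B$ outside all the $A_n$. Below, $C$ denotes absolute constants.

Choose $1\le\omega_n\to\infty$ with $\sum\omega_nr_n\log^5(e/r_n)\le2c$. Put $\rho_n=5\omega_nr_n$ and $L_n=\log(e/\rho_n)$. Then $\rho_n<1$ and
$$
\sum_n\rho_nL_n^5\le10c .
$$
Take $K\subset B$ from Lemma \ref{compact}, and discard the sets $A_n$ which miss $K$. For each remaining set, Lemma \ref{facets} gives a random function $d_n=b_n-f_n$ satisfying \eqref{fac} with $\rho=\rho_n$. Put
$$
\nu_n=\lceil16L_n\rceil,\qquad\eta_n=\max_{v\in K}\E|f_n(v)|,
$$
and let the maximum be attained at $v_n$. Call $n$ \emph{flat} if $\eta_n>1/(32\nu_n)$.

For a flat index $k$, define
$$
p_k(x)=-\frac1{\eta_k}\,\E\bigl[\operatorname{sign}(f_k(v_k))\,d_k(x)\bigr],\qquad w_k=32\nu_k\rho_k .
$$
The linear part of $p_k$ equals $1$ at $v_k$, and this is its maximum on $K$. By \eqref{fac},
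\begin{equation}\label{inplank}
|p_k(x)|\le\E\,d_k(x)/\eta_k\le w_k\qquad\text{for }x\in A_k\cap K.
\end{equation}
We have $\rho_k\le w_k\le C\rho_kL_k$. So, for small $c$, we get $w_k\le1/8$, $\lambda_k\le L_k$ and $\mu_k\lambda_k\le C\rho_kL_k^5$, and \eqref{small} holds. Construct $a_k$, $y$ and $R$ for these planks.

For each non-flat index $n$, take $z_n\in32\nu_n\rho_nK$ from Lemma \ref{kick}. Choose these vectors independent of each other and of all the Cauchy variables, and put $z=\sum z_n$. Consider three events.
\begin{enumerate}
\item There is a point $x=z+y+\sum t_kv_k$ with $|t_k|\le a_k$ and $|p_k(x)|>w_k$ for all flat $k$. By Lemma \ref{walk}, applied conditionally on $z+y$, this fails with probability at most $\sum w_k\le Cc$.
\item The set $z+R$ misses $A_n\cap K$ for every non-flat $n$. By Lemma \ref{kick}, applied conditionally on $x_0=\sum_{m\ne n}z_m$, this fails with probability at most $\sum\rho_n\le10c$.
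\item The sum
$$
D=\sum_{n\text{ non-flat}}32\nu_n\rho_n+\sum_{k\text{ flat}}\bigl(32\mu_k|\zeta_k|+a_k\bigr)
$$
is at most $1$. By \eqref{moments}, this fails with probability at most $\E\,\theta(D)\le Cc$.
\end{enumerate}
For small $c$, all three events can occur together. Take the point $x$ from (1). By (3), it belongs both to $K$ and to $z+R$. By \eqref{inplank} it lies in no $A_k$ with $k$ flat, and by (2) it lies in none of the other sets. Since $K\subset B$, the theorem follows.
\end{proof}

\section{Coverings by two bodies}

\begin{thm}\label{two}
\textup{(a)} The unit ball of $\ell_1$ is covered by two convex bodies of inradius $1/3$. Every non-reflexive Banach space has an equivalent norm with the same property.

\textup{(b)} If convex bodies $A_1,A_2$ cover the unit ball of a Banach space, then $r(A_1)+r(A_2)\ge2/3$.

\textup{(c)} If in addition the space is reflexive, then $r(A_1)+r(A_2)\ge1$.
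\end{thm}

Thus a Banach space is reflexive if and only if \eqref{kad} holds for coverings by two bodies in all its equivalent norms.

\begin{proof}
(a) On $\ell_1$ consider the functionals $f_j(x)=\sum_{l\ge j}x_l$, and let $u_l$ be the unit vectors. Put
$$
A_\pm=\{x:\ \pm f_j(x)\le1/3\text{ for all }j\}.
$$
We use three properties:
\begin{enumerate}
\item[(i)] $\|f_j\|\le1$, and $\|f_j-2f_k\|\le1$ for $j<k$;
\item[(ii)] $\|u_j\|=f_j(u_j)=1$;
\item[(iii)] $\inf_j|f_j(x)|=0$ for every $x$.
\end{enumerate}
If $x\notin A_+\cup A_-$, there are $j<k$ such that $f_j(x)$ and $f_k(x)$ have opposite signs and moduli greater than $1/3$. Then $|f_j(x)-2f_k(x)|>1$, so $x\notin B$. Thus $A_+$ and $A_-$ cover $B$. Both contain $\frac13B$. If $x+\rho B\subset A_\pm$, then $\pm f_j(x)+\rho\le1/3$ for all $j$ by (ii), and so $\rho\le1/3$ by (iii). Hence $r(A_\pm)=1/3$.

Now let $X$ be non-reflexive. By a theorem of James \cite{james}, there are bounded sequences $u_l\in X$ and $g_j\in X^*$ with $g_j(u_l)=1$ for $j\le l$ and $g_j(u_l)=0$ for $j>l$. Let $g$ be a weak$^*$ cluster point of $(g_j)$, and put $f_j=g_j-g$. Then (iii) holds, and $f_j(u_l)=g_j(u_l)$. Take $\delta>0$ with $\delta\|u_l\|\le1$ for all $l$. The equivalent norm
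$$
\max\Bigl(\delta\|x\|,\ \sup_j|f_j(x)|,\ \sup_{j<k}|f_j(x)-2f_k(x)|\Bigr)
$$
satisfies (i) and (ii), so the same argument applies.

(b) We may assume that both inradii are less than $1$. Let $r(A_1)<\rho<1$. Separating a point of $\rho B$ from $A_1$, we get a functional $f$ of norm $1$ with $f<\rho$ on $A_1$. Then $A_2$ contains $B\cap\{f\ge\rho\}$. This set contains balls of radii arbitrarily close to $(1-\rho)/2$. Hence $r(A_1)+2r(A_2)\ge1$. Add the symmetric inequality.

(c) Suppose that $\rho_i>r(A_i)$ and $\rho_1+\rho_2<1$. Then both bodies meet $B$. Lemma \ref{facets}, with $K=B$, gives independent random functions $d_1,d_2$ satisfying \eqref{fac} for $A_1,A_2$ and $\rho_1,\rho_2$. Let $d_i$ attain its minimum on $B$ at $x_i$, a point depending only on $d_i$. Put $M_i=\max(0,-d_i(x_i))$. Since $d_i(x_i)=d_i(0)-1$, we have $\E M_i\ge1-\rho_i$.

If $M_1>0$, then $x_1\notin A_1$, so $x_1\in A_2$ and $d_2(x_1)\ge0$. In the same way, $M_2>0$ implies $d_1(x_2)\ge0$. Suppose that both $M_1$ and $M_2$ are positive. At no point of the segment $[x_1,x_2]$ are $d_1$ and $d_2$ both negative. Comparing their zeros on this segment gives $M_1M_2\le d_1(x_2)\,d_2(x_1)$. Therefore in all cases
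$$
M_1M_2\le\sqrt{M_2\,d_1(x_2)}\,\sqrt{M_1\,d_2(x_1)} .
$$
By independence, the Cauchy--Schwarz inequality and \eqref{fac},
$$
\E M_1\,\E M_2\le\sqrt{\rho_1\,\E M_2}\,\sqrt{\rho_2\,\E M_1}.
$$
Thus $(1-\rho_1)(1-\rho_2)\le\E M_1\,\E M_2\le\rho_1\rho_2$. This means that $\rho_1+\rho_2\ge1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ak} A. Akopyan and R. Karasev, \emph{Kadets-type theorems for partitions of a convex body}, Discrete Comput. Geom. \textbf{48} (2012), 766--776.
\bibitem{ambrus} G. Ambrus, \emph{A generalization of Bang's lemma}, arXiv:2201.08823.
\bibitem{balitskiy} A. Balitskiy, \emph{A multi-plank generalization of the Bang and Kadets inequalities}, arXiv:2003.06707.
\bibitem{ball} K. Ball, \emph{The plank problem for symmetric bodies}, Invent. Math. \textbf{104} (1991), 535--543.
\bibitem{bang} T. Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.
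\bibitem{bezdek} K. Bezdek, \emph{Tarski's plank problem revisited}, arXiv:0903.4637.
\bibitem{james} R. C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. \textbf{2} (1964), 101--119.
\bibitem{kadets} V. Kadets, \emph{Coverings by convex bodies and inscribed balls}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1491--1495.
\bibitem{mt} R. Moser and G. Tardos, \emph{A constructive proof of the general Lov\'asz local lemma}, J. ACM \textbf{57} (2010), Article 11.
\bibitem{ohmann} D. Ohmann, \emph{\"Uber die Summe der Inkreisradien bei \"Uberdeckung}, Math. Ann. \textbf{125} (1953), 350--354.
\bibitem{om} O. Ortega-Moreno, \emph{An optimal plank theorem}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1225--1237.
\bibitem{pajor} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, Paris, 1985.
\bibitem{raja} M. Raja, \emph{A covering index for Banach spaces}, arXiv:2503.03721.
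\bibitem{schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{vc} V. Vapnik and A. Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971), 264--280.
\end{thebibliography}

\end{document}
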